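# Perfectly secure multi-party quantum computation for every $n>4t$: exploitation of calibrated error detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A secure multi-party quantum computation (MPQC) protocol lets $n$ quantum nodes evaluate a circuit on private inputs while up to $t$ of them cheat. The protocol based on triorthogonal codes exists only for certain $n$, uses $n^2+3n$ qubits per node, may abort, and has a small probability of error. We give a protocol for every $n$ and every $t<n/4$ that never aborts and whose error is exactly zero. This threshold is optimal for zero-error protocols that can store a quantum state. The earlier zero-error protocol tolerates an inverse-polylogarithmic fraction of cheaters. For circuits on $n$ qubits, our protocol uses $O(n\log n)$ qubits per node and communicates $O(n\log n)$ qubits per gate in total, amortized over the circuit. The main tool is a distillation procedure that uses its rejected runs to learn how to correct later ones.

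## I. Introduction

In secure multi-party quantum computation (MPQC), $n$ quantum nodes each supply a private quantum state to a public circuit and each receive a part of its output [1]. A coalition of $t$ cheating nodes should be able to do no more than choose its own inputs and keep its own outputs. A basic special case is verifiable quantum secret sharing (VQSS), in which a dealer deposits a state that is later handed to a receiver named after the deposit.

Crépeau, Gottesman and Smith achieved VQSS for $t<n/4$ and MPQC for $t<n/6$ without computational assumptions [1]. Ben-Or *et al.* raised both thresholds to $t<n/2$ [2]. These protocols have an exponentially small error. Under computational assumptions, and with aborts allowed, any $t<n$ can be tolerated [3].

A second line of work reduces the quantum memory. Lipinska, Ribeiro and Wehner need $n^2+\Theta(s)n$ qubits per node, where $s$ is a security parameter [4]. Mishchenko and Xagawa need $n^2+3n$, using triply-even [5] or triorthogonal [6] quantum error-correcting codes (QECCs). These protocols also have a small error, and they may abort. The choice of code restricts both $n$ and $t$. For example, the codes of lengths $15$, $23$ and $27$ to $37$ proposed in Ref. [6] tolerate a single cheater.

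Whether the error can be removed was asked in Ref. [1]. Bafna, Nguyen and Zhang recently gave the first zero-error protocol [7, Sec. 4]. It is built on quantum locally testable codes, whose parameters govern its resilience, and it tolerates an inverse-polylogarithmic fraction of corrupted nodes and links. (We do not consider corrupted links.) Adversarial faults are also treated in Refs. [8, 9]. In particular, Ref. [9] tolerates a constant fraction of them exactly, but it assumes encoded inputs and an ideal final decoder, which are unavailable in MPQC.

Here we construct a zero-error MPQC protocol for every $n$ and every $t<n/4$, which is the optimal threshold even for zero-error VQSS. The protocol always delivers its output. In the setting of Ref. [6] it also uses fewer qubits for every $n\ge 15$.

The idea is to distill ancillary states with codes that only *detect* $t$ errors. Because the set of cheaters is fixed, the error on a distilled state is a fixed, although unknown, linear function of the syndrome. When a syndrome lies outside the span of those seen before, the nodes sacrifice the distilled state and measure its error. Every other syndrome is corrected by linearity. The span can grow only a bounded number of times, so the cheaters cannot stall the computation. We call this procedure *calibration*.

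Calibration is a quantum counterpart of the pseudo-bases that Kurosawa and Suzuki introduced for classical message transmission [10, 11]. There, the sender knows the transmitted words and finds the errors by subtraction. Here no node has such knowledge, and errors must be learned in two conjugate bases and on non-stabilizer states. Our distillation circuits follow known patterns: transversal mixing of blocks [12], its classical analogue [13], and transversal cubic gates on polynomial codes [14, 15].

## II. Assumptions and Definitions

**Communication channels:** The nodes work in synchronous rounds. They have pairwise private and authenticated quantum and classical channels, and a classical broadcast channel. No public randomness or prior entanglement is needed. Local operations are noiseless. A missing or malformed message is replaced by $0$ or $|0\rangle$.

**Adversary:** The adversary is computationally unbounded and corrupts at most $t$ nodes before the protocol starts. It controls them arbitrarily, and in each round it may wait for the honest messages before sending its own.

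**Ideal functionality:** A trusted party executes a public *program* on qubits. An instruction does one of the following:

- takes an input qubit from a node, or hands an output qubit to a node;
- creates $|0\rangle$, or discards a qubit;
- applies $X$, $Z$, $\mathrm{CNOT}$, $H$ or $CCZ$;
- measures a qubit and announces the result.

Instructions may depend on earlier public information, and the trusted party never aborts. We write $L$ for the number of instructions and $w$ for the largest number of qubits stored at once. The gates include the universal set $\{H,CCZ\}$ used in Ref. [6]. VQSS is the program with one input and one later output.

**Definition of perfect security.** An environment supplies the inputs, collects the outputs and communicates with the adversary, keeping arbitrary quantum side information. A protocol is *perfectly secure* if for every adversary there is a simulator, acting for the cheaters toward the trusted party, such that every environment ends in exactly the same state in the real and ideal executions.

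**Qudits:** Let $t\ge1$ and $N=4t+1\le n$. Nodes $1,\dots,N$ hold shares and are called *servers*. The remaining nodes only give inputs and receive outputs. Put
$$m=\lceil\log_2(4t+2)\rceil,\qquad q=2^m,\qquad F=\mathbb F_q,\qquad \chi(a)=(-1)^{\operatorname{Tr}a},$$
where $\operatorname{Tr}:F\to\mathbb F_2$ is the field trace. A qudit consists of $m$ qubits and has basis $\{|x\rangle\}_{x\in F}$. Define
$$X(a)|x\rangle=|x+a\rangle,\qquad Z(a)|x\rangle=\chi(ax)|x\rangle,\qquad \mathcal F|x\rangle=q^{-1/2}\sum_y\chi(xy)|y\rangle .$$
With a vector or matrix as argument, $X(\cdot)$ and $Z(\cdot)$ act entry by entry. We write $|+\rangle=\mathcal F|0\rangle$. A *$Z$-measurement* uses the basis $|x\rangle$, and an *$X$-measurement* uses the basis $\mathcal F|x\rangle=Z(x)|+\rangle$. Subtraction and addition coincide in $F$.

**Polynomial QECCs:** Fix distinct nonzero $\alpha_1,\dots,\alpha_N\in F$. Let $C\subset F^N$ consist of the vectors $(f(\alpha_j))_j$ with $\deg f\le 2t$. This Reed–Solomon code has dimension $2t+1$ and distance $2t+1$. The states
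$$|\bar x\rangle=q^{-t}\sum_{\deg f\le 2t,\ f(0)=x}|f(\alpha_1),\dots,f(\alpha_N)\rangle$$
span a $[[4t+1,1,2t+1]]_q$ QECC, which corrects $t$ errors efficiently [14, 16]. Server $j$ holds the $j$th qudit of each encoded *block*. The logical state $|\bar +\rangle$ is the uniform superposition over $C$. Lagrange interpolation gives nonzero constants $\lambda_j$ such that
$$\sum_j\lambda_j\,p(\alpha_j)=p(0)\qquad\text{whenever }\deg p\le4t. \tag{1}$$

**Gauge registers:** Let $B$ be the set of cheating servers, $b=|B|\le t$, and let $G$ be the set of honest servers. We identify $F^B$ with the vectors supported in $B$, and write $f|_B$ and $f|_G$ for the values of $f$ at the corresponding points. For $x\in F$ and $u\in F^B$ define
$$V|x\rangle|u\rangle=q^{-(2t-b)/2}\sum_{\deg f\le 2t,\ f(0)=x,\ f|_B=u}\big|\,f|_G\,\big\rangle . \tag{2}$$
Since $f|_G$ determines $f$, the map $V$ is an isometry into the honest shares. Moreover,
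$$|\bar x\rangle=q^{-b/2}\sum_{u}\big(V|x\rangle|u\rangle\big)\otimes|u\rangle_B. \tag{3}$$
We call $x$ the *logical register* and $u$ the *gauge register*. This is a convenient form of the code neighborhoods of Ref. [1]. It appears only in the analysis, since the honest nodes do not know $B$.

**Property 1.** Consider the following logical gates and their local implementations.

| Logical gate | Action of server $j$ |
|---|---|
| $X(a)$; multiplication by $a\neq0$; the addition $(x,y)\mapsto(x,x+y)$ | the same gate on its shares |
| $Z(a)$ | $Z(a\lambda_j)$ |
| $\mathcal F$ | $\mathcal F_j$, with matrix entries $q^{-1/2}\chi(\lambda_jxy)$ |

On the image of $V$, the honest servers' operations act as the logical gate tensored with a unitary on the gauge registers.

*Proof.* The first row follows from Eq. (2). By Eq. (1), the second row multiplies $V|x\rangle|u\rangle$ by $\chi(ax)\chi(a\sum_{j\in B}\lambda_ju_j)$.

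For the third row, the amplitude of $|z\rangle$, $z\in F^G$, is proportional to $\sum_f\chi(\sum_{j\in G}\lambda_jf(\alpha_j)z_j)$. Here $f$ runs over a coset of the space $K$ of polynomials of degree at most $2t$ that vanish at $0$ and on $B$. The sum is zero unless $z$ is orthogonal to $K|_G$ under the nondegenerate form $\sum_{j\in G}\lambda_jy_jz_j$. This orthogonal complement has dimension $(N-b)-(2t-b)=2t+1$. By Eq. (1) it contains $C|_G$, so it equals $C|_G$. For $z=g|_G$ with $\deg g\le 2t$, every term of the sum equals
$$\chi\big(xg(0)\big)\,\chi\Big(\sum_{j\in B}\lambda_ju_jg(\alpha_j)\Big).$$
The resulting state is therefore $V\big(\mathcal F|x\rangle\otimes\bigotimes_{j\in B}\mathcal F_j|u_j\rangle\big)$. ∎

## III. Summary of the MPQC protocol

Table I outlines the protocol. Data are encoded only once. Ancillary states are produced in batches of size $k$, and a new batch is prepared only when the previous batch of that type is used up.

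**Table I. Outline of the MPQC protocol.**

> **Input:** A public program and the nodes' input qubits.
>
> **Output:** The program's output qubits, in every execution.
>
> 1. **Preparation:** On demand, the servers distill blocks $|\bar+\rangle$ (Sec. IV A) and encoded magic states (Sec. IV C).
> 2. **Sharing:** A node receives half of a Bell pair whose other half stays encoded, and teleports its input.
> 3. **Computation:** The servers apply $X$, $Z$ and $\mathrm{CNOT}$ locally, and $H$ and $CCZ$ by gate teleportation (Sec. IV D).
> 4. **Reconstruction:** The servers send an output block to its owner, who corrects errors and decodes.

**Theorem (Security of the MPQC protocol).** Let $t\ge1$, $n\ge4t+1$ and $1\le k\le\lfloor t/4\rfloor+1$. For every program, the protocol is perfectly secure against $t$ cheating nodes. In every execution:

1. Each honest node stores at most $(w+9t+4k+6)m$ qubits besides its own inputs and outputs.
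2. Together, the honest nodes send $O\big((Lt^3/k^2+t^4)m\big)$ qubits and broadcast the same order of bits.
3. The running time is polynomial in $n$ and $L$.

The choice $k=\lfloor t/4\rfloor+1$ gives $O(t\log t)$ qubits of communication per instruction, amortized, and $O((w+t)\log t)$ qubits per node. The choice $k=1$ minimizes the memory. With $w=n$ and one input and output qubit per node, as in Ref. [6], it needs at most $(n+9t+10)m+1$ qubits per node. Table II gives examples.

**Table II. Comparison with Ref. [6], for $k=1$ and $w=n$.**

| $n$ | Cheaters, Ref. [6] | Cheaters, here | Qubits per node, Ref. [6] | Qubits per node, here |
|---|---|---|---|---|
| 15 | 1 | 3 | 270 | 209 |
| 23 | 1 | 5 | 598 | 391 |
| 37 | 1 | 9 | 1480 | 769 |
| 49 | 2 | 12 | 2548 | 1003 |

In general, for $t=\lfloor (n-1)/4\rfloor$ this count is at most $(13n+35)m/4$. We have $m=4$ for $n=15,16$, $m=5$ for $17\le n\le32$, and $m\le n/4$ for $n\ge33$. In each range the count is smaller than $n^2+3n$.

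## IV. Subroutines of the MPQC protocol

### A. Calibrated preparation of logical states

Put $D=2t+k$, and let $M$ be the invertible $D\times D$ Vandermonde matrix $M_{ai}=\alpha_i^{a-1}$. Call its first $t$ rows *top*, its next $k$ rows *output*, and its last $t$ rows *bottom*. Write $C^t$ for the space of $t\times N$ matrices whose rows lie in $C$, and similarly $(C^\perp)^t$.

The nodes keep two public lists of pairs, $(S_\ell,Y_\ell)$ and $(S'_\ell,Y'_\ell)$. The lists start empty and are kept throughout the computation.

**Protocol 1.**

1. One after another, servers $1,\dots,D$ act as dealers. Each prepares $|\bar+\rangle$ and sends its $j$th qudit to server $j$. This creates a $D\times N$ array of qudits, of which server $j$ holds column $j$.
2. Each server applies $|y\rangle\mapsto|My\rangle$ to its column. It $Z$-measures the top entries, $X$-measures the bottom entries, and broadcasts the results. These form two $t\times N$ matrices, $S$ and $S'$ respectively.
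3. If $S\notin C^t+\operatorname{span}\{S_\ell\}$, the servers $Z$-measure the output rows and broadcast the results, a $k\times N$ matrix $Y$. They append $(S,Y)$ to the first list and restart.
4. Otherwise, if $S'\notin(C^\perp)^t+\operatorname{span}\{S'_\ell\}$, they $X$-measure the output rows and broadcast the results $Y'$. They append $(S',Y')$ to the second list and restart.
5. Otherwise, a fixed deterministic algorithm finds expansions
$$S=S_0+\sum_\ell a_\ell S_\ell,\qquad S'=S'_0+\sum_\ell a'_\ell S'_\ell,$$
with $S_0\in C^t$ and $S_0'\in(C^\perp)^t$. The servers apply $X(\sum_\ell a_\ell Y_\ell)$ and $Z(\sum_\ell a'_\ell Y'_\ell)$ to the output rows and accept them.

**Lemma 1.** Protocol 1 restarts at most $tN$ times during the whole computation. With certainty, the honest part of each accepted row lies in $V(|+\rangle\otimes\mathcal H_{\rm gauge})$, where $\mathcal H_{\rm gauge}$ is the state space of the gauge register.

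*Proof.* Each restart enlarges one of the two spaces in steps 3 and 4. Their initial codimensions are $2t^2$ and $t(2t+1)$, which sum to $tN$.

*Two fixed matrices.* Any $t$ columns of $M_{\rm top}$ are independent. Hence there is a $k\times t$ matrix $\Gamma$, depending only on $B$, such that $M_{\rm out}+\Gamma M_{\rm top}$ vanishes on the columns indexed by cheating dealers.

On $X$-basis labels, step 2 acts by $M'=(M^{-1})^{\mathsf T}$. The rows of $M'_{\rm bot}$ generate the dual of the code generated by the first $t+k$ rows of $M$. That code is maximum distance separable, so its dual is too, and any $t$ columns of $M'_{\rm bot}$ are independent. Hence there is also a fixed $\Gamma'$ such that $M'_{\rm out}+\Gamma'M'_{\rm bot}$ vanishes on the cheating dealers' columns.

*The error is linear in the syndrome.* Take $h\in C^\perp$ supported in $G$, and let $\gamma$ be row $o$ of $M_{\rm out}+\Gamma M_{\rm top}$. The operator $\bigotimes_{i,j}Z(\gamma_ih_j)$ acts only on qudits sent by honest dealers to honest servers. It stabilizes the dealt states, so it has eigenvalue $1$ whatever the adversary does.

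After $M$ is applied, this operator becomes $Z(h)$ on output row $o$, times $Z(\Gamma_{oa}h)$ on each top row $a$. It commutes with the measurements in step 2. After that step, therefore,
$$Z(h)\text{ on output row }o\text{ has eigenvalue }\chi\big(h\cdot(\Gamma S)_o\big). \tag{4}$$
The cheaters' announcements do not enter, because $h$ vanishes on $B$. The same argument in the $X$ basis shows, for every $v\in C$ supported in $G$, that
$$X(v)\text{ on output row }o\text{ has eigenvalue }\chi\big(v\cdot(\Gamma'S')_o\big). \tag{5}$$

*Every recorded pair is correct.* The admissible vectors $h$ form an $F$-linear space whose orthogonal complement is $C+F^B$. By Eq. (4), each pair recorded in step 3 satisfies
$$\text{all rows of }Y_\ell+\Gamma S_\ell\text{ lie in }C+F^B. \tag{6}$$
By Eq. (5), all rows of $Y'_\ell+\Gamma'S'_\ell$ lie in $C^\perp+F^B$.

*Accepted runs.* In step 5 put $\hat Y=\sum_\ell a_\ell Y_\ell$. Then
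$$\hat Y+\Gamma S=\Gamma S_0+\sum_\ell a_\ell\,(Y_\ell+\Gamma S_\ell)$$
has all its rows in $C+F^B$, by Eq. (6). The correction $X(\hat Y)$ thus changes every eigenvalue in Eq. (4) to $1$, and it commutes with the operators in Eq. (5). Likewise, the $Z$ correction changes every eigenvalue in Eq. (5) to $1$ without affecting Eq. (4).

The first set of conditions says that the honest part of an accepted row is supported on the vectors $f|_G$ with $\deg f\le2t$. The second says that the amplitude of $f|_G$, a vector in the state space of all other systems, depends only on $f|_B$. By Eq. (2), this is the claim. ∎

If nobody cheats, the linear map in step 2 leaves $|\bar+\rangle^{\otimes D}$ unchanged, and no restart occurs.

### B. Emulation of a trusted Clifford machine

The *Clifford machine* is a trusted party that stores qudits and obeys public instructions. It can create $|+\rangle$, apply the gates of Property 1, discard a qudit, $Z$-measure a qudit and announce the result, and *deliver* a qudit to a named node. By composing these, it can also create $|0\rangle$, perform $X$-measurements, add a multiple of one register to another, and apply two-qudit phases $\chi(axy)$.

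The servers emulate this machine as follows.

- New registers come from Protocol 1, and gates are applied as in Property 1.
- To discard a register, the servers discard their shares.
- To measure a register, they $Z$-measure and broadcast their shares. Everyone decodes the resulting word in $C$ and evaluates the decoded polynomial at $0$.
- To deliver a register, they send their shares to the named node, which corrects errors and decodes.

**Lemma 2.** This emulation is perfectly secure. This remains true if the nodes broadcast messages and process their other registers between instructions.

*Proof.* The simulator keeps one gauge register for each machine register. We maintain the following invariant: *the real joint state of all systems is obtained from the ideal one by applying $V$ to each machine register together with its gauge register.* Operations on other registers preserve it, so it suffices to check the instructions.

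*Creation.* Protocol 1 touches no stored data, so the simulator runs it with the adversary, playing all honest servers. It then inverts $V$ on the accepted rows. By Lemma 1, each logical register is exactly $|+\rangle$, and so is uncorrelated with everything else. The simulator keeps the gauge register and drops this $|+\rangle$. The machine supplies an identical state when the block is used.

*Gates and discarding.* The simulator applies the gauge unitary of Property 1, or discards the gauge register.

*Measurement.* By Eq. (2), the honest results equal $f|_G$ for a polynomial $f$ of degree at most $2t$, and
$$\big\langle\, f|_G\,\big|V=q^{-(2t-b)/2}\,\langle f(0)|\,\big\langle\, f|_B\,\big|.$$
The simulator receives the result $x$ from the machine and measures the gauge register to obtain $u$. It samples $f$ uniformly subject to $f(0)=x$ and $f|_B=u$, and announces $f|_G$. This reproduces both the distribution and the remaining state. The announced word differs from a codeword in at most $t$ places, so the real nodes decode $x$.

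*Delivery to a cheater.* The simulator receives the machine register, applies $V$ to it and its gauge register, and hands the result to the adversary.

*Delivery to an honest node.* For $p,s\in F^B$, Eq. (3) gives
$$X(p)Z(s)|\bar x\rangle=(V\otimes I)\,|x\rangle|\beta_{p,s}\rangle,\qquad |\beta_{p,s}\rangle=q^{-b/2}\sum_u\chi(s\cdot u)|u\rangle|u+p\rangle .$$
The states $|\beta_{p,s}\rangle$ form an orthonormal basis for the gauge register together with the qudits sent by the cheaters. The code corrects $t$ errors, so the purified decoder maps $X(p)Z(s)|\bar x\rangle$ to $|x\rangle$ tensored with a state independent of $x$. By linearity, decoding returns the logical register unchanged and traces out the other two systems. The simulator therefore discards the gauge register and the cheaters' qudits. ∎

From now on we describe all operations as instructions to the Clifford machine.

### C. Calibrated preparation of magic states

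Let $\Phi|x,y,z\rangle=\chi(xyz)|x,y,z\rangle$ and $|\Phi\rangle=\Phi|+\rangle^{\otimes3}$. We distill $|\Phi\rangle$ using polynomials of degree $\delta=t+k-1$, with the help of nodes $1,\dots,P$, where $P=3\delta+1$. Correcting $t$ phase errors directly would require degree $2t$, and hence more than $6t$ helpers. Calibration avoids this cost.

The bound on $k$ gives $P+k=3t+4k-2\le4t+2\le q$. Thus $P\le N$, and we can choose distinct $\beta_1,\dots,\beta_k\in F$ outside $\{\alpha_1,\dots,\alpha_P\}$. Interpolation gives constants $\mu_j$ with
$$\sum_{j=1}^P\mu_j\,p(\alpha_j)=\sum_{l=1}^k p(\beta_l)\qquad\text{whenever }\deg p\le3\delta. \tag{7}$$

Let $\Pi(\xi)=\prod_l(\xi-\beta_l)$. For $x\in F^k$ and $r\in F^t$ define
$$f_{x,r}(\xi)=p_x(\xi)+\Pi(\xi)\sum_{a=1}^t r_a\xi^{a-1},$$
where $p_x$ has degree less than $k$ and $p_x(\beta_l)=x_l$. Then $\deg f_{x,r}\le\delta$ and $f_{x,r}(\beta_l)=x_l$. Its values at $\alpha_1,\dots,\alpha_P$ form a vector $Ax+Qr$, for fixed matrices $A$ and $Q$. Since $Q_{ja}=\Pi(\alpha_j)\alpha_j^{a-1}$, any $t$ rows of $Q$ are independent.

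The nodes keep a third public list, of pairs $(\sigma_\ell,\tau_\ell)\in F^t\times F^k$. It also starts empty and is never reset.

**Protocol 2.**

1. For $i=1,2,3$, the machine creates registers $x^{(i)}\in F^k$ and $r^{(i)}\in F^t$, with every qudit in $|+\rangle$. Write $f_i=f_{x^{(i)},r^{(i)}}$.
2. For $j=1,\dots,P$, the following is done, as in the remote gates of Ref. [17].
   - For each $i$ in turn, the machine computes $f_i(\alpha_j)$ into a fresh register and delivers that register to node $j$.
   - Node $j$ applies the phase $\chi(\mu_jy_1y_2y_3)$ to the three qudits $|y_1,y_2,y_3\rangle$. It $X$-measures them and broadcasts the results $c_1,c_2,c_3$.
   - The machine applies the phase $\chi(\sum_ic_if_i(\alpha_j))$, which is a product of $Z$ gates.
3. The machine $X$-measures each $r^{(i)}$, obtaining $\sigma^{(i)}\in F^t$.
4. If some $\sigma^{(i)}\notin\operatorname{span}\{\sigma_\ell\}$, take the least such $i$. The machine $X$-measures $x^{(i)}$, obtaining $\hat x$, and $Z$-measures the other two $x$ registers, obtaining $y$ and $z$. The nodes append $(\sigma^{(i)},\tau)$ to the list, where $\tau_l=\hat x_l+y_lz_l$, and restart.
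5. Otherwise, write $\sigma^{(i)}=\sum_\ell a_{i\ell}\sigma_\ell$. The machine applies $Z(\sum_\ell a_{i\ell}\tau_\ell)$ to $x^{(i)}$ for each $i$, and the $k$ triples $(x^{(1)}_l,x^{(2)}_l,x^{(3)}_l)$ are accepted.

**Lemma 3.** Protocol 2 restarts at most $t$ times during the whole computation. With certainty, the accepted registers are in the state $|\Phi\rangle^{\otimes k}$.

*Proof.* Each restart enlarges a subspace of $F^t$, which proves the first claim.

In this proof $B$ denotes the cheaters among nodes $1,\dots,P$. Purify all systems outside the $x$ and $r$ registers, and fix the broadcast transcript of step 2.

For honest $j$, the measurement contributes the factor $q^{-3/2}\chi(\sum_ic_if_i(\alpha_j))$, whose phase the machine cancels. Up to a constant, the net effect is the phase $\chi(\mu_j(f_1f_2f_3)(\alpha_j))$.

The cheaters receive only the values $f_i|_B$, and the corrections that they trigger depend only on these values. We may supply the missing phases $\chi(\mu_j(f_1f_2f_3)(\alpha_j))$ for $j\in B$ and absorb their inverses into the adversary's state. By Eq. (7), the unnormalized state after step 2 is then
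$$\sum_{x,r}\chi\Big(\sum_l x^{(1)}_lx^{(2)}_lx^{(3)}_l\Big)\,|x,r\rangle\otimes\big|\varphi(f_1|_B,f_2|_B,f_3|_B)\big\rangle$$
for some vector-valued function $\varphi$. Expand this function in characters:
$$|\varphi\rangle=\sum_{e_1,e_2,e_3\in F^B}\chi\Big(\sum_i e_i\cdot\big(Ax^{(i)}+Qr^{(i)}\big)\Big)\,|\varphi_{e_1,e_2,e_3}\rangle .$$
In the term $(e_1,e_2,e_3)$, the register $r^{(i)}$ is in the $X$-basis state labeled $Q^{\mathsf T}e_i$. The map $Q^{\mathsf T}$ is injective on $F^B$ because $|B|\le t$. Hence step 3 selects a single term.

By the same injectivity, there is a $k\times t$ matrix $\Lambda$, depending only on $B$, such that $A^{\mathsf T}e=\Lambda Q^{\mathsf T}e$ for all $e\in F^B$. After step 3, the $x$ registers are therefore in the pure state
$$\Big(Z(\Lambda\sigma^{(1)})\otimes Z(\Lambda\sigma^{(2)})\otimes Z(\Lambda\sigma^{(3)})\Big)|\Phi\rangle^{\otimes k}. \tag{8}$$

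In step 4, conditioned on $y$ and $z$, the qudit $x^{(i)}_l$ is in the state $Z\big((\Lambda\sigma^{(i)})_l+y_lz_l\big)|+\rangle$. Thus $\tau=\Lambda\sigma^{(i)}$ with certainty, and every recorded pair satisfies $\tau_\ell=\Lambda\sigma_\ell$. By linearity, step 5 removes exactly the errors in Eq. (8). ∎

### D. Gate teleportation, sharing and reconstruction

A program qubit is stored in the span of $|0\rangle$ and $|1\rangle$ inside one qudit. Fix $\theta\in F$ with $\operatorname{Tr}\theta=1$. On such qubits, $X$, $Z$, $\mathrm{CNOT}$ and $CZ$ are implemented by $X(1)$, $Z(\theta)$, addition and the phase $\chi(\theta xy)$. Creation of $|0\rangle$, measurement and discarding are machine operations. The other instructions use standard teleportation circuits [18].

**$CCZ$ gate:** To apply $\Phi$ to $|x,y,z\rangle$, add these three registers to those of a state $|\Phi\rangle$ and $Z$-measure the latter. The result $(a_1,a_2,a_3)$ multiplies $|x,y,z\rangle$ by
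$$q^{-3/2}\chi\big((x+a_1)(y+a_2)(z+a_3)\big).$$
The argument of $\chi$ differs from $xyz$ by a known sum of bilinear, linear and constant terms, whose phase the machine removes. Conjugating $\Phi$ by multiplication of the first register by $\theta$ gives $\chi(\theta xyz)$, which is $CCZ$ on qubits.

**The qubit state $|+_2\rangle=(|0\rangle+|1\rangle)/\sqrt2$:** Create $x$ and $z$ in $|+\rangle$, compute $y=x+1$, apply $\Phi$, and uncompute $y$. An $X$-measurement of $z$ then returns $\kappa=x^2+x$. It leaves $(|x_0\rangle+|x_0+1\rangle)/\sqrt2$, where $x_0^2+x_0=\kappa$. Find $x_0$ and apply $X(x_0)$.

**$H$ gate:** Apply $CZ$ between the data qubit $|\psi\rangle$ and an ancilla $|+_2\rangle$, and $X$-measure the data qudit. The result $c$ leaves the ancilla in the unnormalized state $q^{-1/2}X^{\operatorname{Tr}c}H|\psi\rangle$. Correct it by $X(\operatorname{Tr}c)$.

**Sharing:** From $|+_2\rangle|0\rangle$ the machine makes a qubit Bell pair and delivers one half to the input node. That node Bell-measures this half together with its input and broadcasts two bits. The machine applies the corresponding qubit Pauli correction to the other half.

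**Reconstruction:** The machine delivers the register to its owner.

## V. Security of the MPQC protocol

### A. Proof of the theorem

*Security.* By Lemma 2 we may replace the servers by the Clifford machine. It remains to simulate the adversary's interaction with that machine and with the broadcast channel, given access to the trusted party of Sec. II.

The preparations of $|\Phi\rangle$ and $|+_2\rangle$ touch no data. The simulator runs them with the adversary, playing the machine and the honest nodes. By Lemma 3 and Sec. IV D, their outputs are exactly the stated pure states. They are therefore uncorrelated with the transcript and the adversary.

In the $CCZ$ gate, the $H$ gate and the sharing of an honest input, each measurement result followed by its correction acts as the intended operation times a scalar of fixed modulus. The results are thus uniform and independent of the data, and the simulator samples them itself. The results of the program's own measurements come from the trusted party.

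For a cheater's input, the simulator makes the Bell pair and gives one half to the adversary. It applies the announced correction to the other half and submits that qubit to the trusted party. For a cheater's output, it forwards the qubit received from the trusted party.

By induction over the instructions, the real and ideal joint states are equal. No step aborts, and Lemmas 1 and 3 bound the number of restarts.

*Memory.* The machine holds at most $w$ program registers, $3$ scratch registers for Sec. IV D, and $3(t+k)+1$ registers for Protocol 2 and its unused outputs. Each costs a server one qudit.

In Protocol 1, a dealer holds at most $N+D-1=6t+k$ further qudits. This allowance also covers a delivery, where the receiver decodes $N$ qudits in place while storing at most $k$ shares of unused blocks. A helper in Protocol 2 keeps two qudits while waiting for the third. The total is at most $w+9t+4k+6$ qudits.

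*Communication.* We count qudits and broadcast field elements together. A run of Protocol 1 costs $O(t^2)$, so a fresh register costs $O(t^2/k)$ when amortized. A measurement or a delivery costs $O(t)$. A run of Protocol 2 uses $O(t)$ of these operations and yields $k$ magic states, so a magic state costs $O(t^3/k^2)$. Each program instruction uses a constant number of these resources. All restarts and unfinished batches together cost
$$tN\cdot O(t^2)+t\cdot O(t^3)=O(t^4).$$

*Time.* The classical work is linear algebra and Reed–Solomon decoding. The quantum work consists of measurements, invertible $\mathbb F_2$-linear maps, Pauli operators, Fourier transforms and trilinear phases. These gates have exact polynomial-size circuits over $X$, $\mathrm{CNOT}$, $H$ and $CCZ$. ∎

### B. Exact $T$ gates

The protocols of Refs. [4, 5] evaluate Clifford$+T$ circuits. These can also be evaluated with zero error, at the price of $O(1)$ extra program qubits, $O(t)$ initial instructions, and $O(1)$ instructions per gate.

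For $\kappa\in\mathbb Z_8$, consider the three-qubit states
$$|\phi_\kappa\rangle=8^{-1/2}\sum_{x\in\mathbb Z_8}e^{-i\pi\kappa x/4}|x\rangle.$$
A controlled increment modulo $8$ acting on $|\phi_1\rangle$ applies $T$ to the control and leaves $|\phi_1\rangle$ unchanged [19]. One exact copy of $|\phi_1\rangle$ therefore suffices for all $T$ gates.

To obtain it, nodes $1,\dots,2t+1$ each input $|\phi_1\rangle$ in turn. Addition modulo $8$ maps $|\phi_\kappa\rangle|\phi_{\kappa'}\rangle$ to $|\phi_{\kappa-\kappa'}\rangle|\phi_{\kappa'}\rangle$, and $|\phi_0\rangle=H^{\otimes3}|000\rangle$. By computing a flag, measuring it and undoing the other gates, the program can thus test projectively whether $\kappa=\kappa'$.

Using this test, the program runs the Boyer–Moore vote [20], which finds a majority element while storing one candidate and a counter. All tests are diagonal in the basis $|\phi_\kappa\rangle$, so in the analysis each label may be measured on input. At least $t+1$ labels equal $1$. The surviving register is therefore exactly $|\phi_1\rangle$, and this procedure touches no data.

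### C. Optimality of the threshold

The following bound is the argument of Ref. [1]. We recall it because it relies on the error being exactly zero.

**Lemma 4.** If $4\le n\le4t$, no VQSS protocol is perfectly secure.

*Proof.* Split the nodes into four nonempty sets $A_1,\dots,A_4$ of size at most $t$. Purify the honest sharing phase, with each node keeping its own purifying registers and copies of its classical messages. This defines an isometric encoding of the secret.

Name a receiver in $A_3$. The honest reconstruction phase, even if interactive, is one fixed channel. An adversary controlling $A_1$ or $A_2$ may follow the protocol, except that it applies an arbitrary operation to its registers between the two phases. In the ideal execution the trusted party already holds the secret at that moment, so the output cannot change.

The channel therefore corrects all errors on $A_1$ and all errors on $A_2$. By the Knill–Laflamme conditions [21], the erasure of $A_1\cup A_2$ is correctable. Naming a receiver in $A_1$ shows the same for $A_3\cup A_4$. Two disjoint sets of nodes can then each recover the secret, which contradicts no-cloning. ∎

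Since VQSS is one of our programs, the condition $n\ge4t+1$ in the theorem cannot be weakened.

## VI. Summary

We have constructed an MPQC protocol with zero error and guaranteed output for every $n$ and every $t<n/4$. This determines the threshold for perfectly secure VQSS, and for perfectly secure MPQC with stored quantum data. For circuits on $n$ qubits, the protocol uses $O(n\log n)$ qubits per node and $O(n\log n)$ qubits of amortized communication per gate. Compared with the triorthogonal construction, it removes the dependence on available code lengths, tolerates more cheaters, and needs less memory.

Lemma 4 uses the ability to name the receiver after the state has been deposited. We leave open whether every circuit whose inputs and outputs are fixed in advance can be evaluated with perfect security for some $t\ge n/4$.

## References

[1] C. Crépeau, D. Gottesman, and A. Smith, Secure multi-party quantum computation, STOC 2002, p. 643; arXiv:quant-ph/0206138.

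[2] M. Ben-Or, C. Crépeau, D. Gottesman, A. Hassidim, and A. Smith, Secure multiparty quantum computation with (only) a strict honest majority, FOCS 2006, p. 249; arXiv:0801.1544.

[3] Y. Dulek, A. B. Grilo, S. Jeffery, C. Majenz, and C. Schaffner, Secure multi-party quantum computation with a dishonest majority, EUROCRYPT 2020; arXiv:1909.13770.

[4] V. Lipinska, J. Ribeiro, and S. Wehner, Secure multi-party quantum computation with few qubits, Phys. Rev. A **102**, 022405 (2020); erratum in arXiv:2004.10486.

[5] P. A. Mishchenko and K. Xagawa, Secure multi-party quantum computation protocol for quantum circuits: the exploitation of triply-even quantum error-correcting codes, arXiv:2206.04871.

[6] P. A. Mishchenko and K. Xagawa, An improvement on the versatility of secure multi-party quantum computation protocol: exploitation of triorthogonal quantum error-correcting codes, arXiv:2211.00777.

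[7] M. Bafna, Q. T. Nguyen, and T. Zhang, Gap amplification for local Hamiltonians with combinatorial soundness, arXiv:2610.04952.

[8] N. P. Breuckmann, L. Golowich, and U. Vazirani, Fault-tolerant quantum computation with adversarial errors, arXiv:2608.16857.

[9] W. Gay and F. G. Jeronimo, Fault-tolerant quantum computation with a constant fraction of adversarial errors, arXiv:2612.29299.

[10] K. Kurosawa and K. Suzuki, Truly efficient 2-round perfectly secure message transmission scheme, EUROCRYPT 2008.

[11] G. Spini and G. Zémor, Perfectly secure message transmission in two rounds, arXiv:1608.01909.

[12] C.-Y. Lai, Y.-C. Zheng, and T. A. Brun, Fault-tolerant preparation of stabilizer states for quantum CSS codes by classical error-correcting codes, arXiv:1605.05647.

[13] Z. Beerliová-Trubíniová and M. Hirt, Perfectly-secure MPC with linear communication complexity, TCC 2008.

[14] D. Aharonov and M. Ben-Or, Fault-tolerant quantum computation with constant error rate, arXiv:quant-ph/9906129.

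[15] A. Krishna and J.-P. Tillich, Towards low overhead magic state distillation, Phys. Rev. Lett. **123**, 070507 (2019).

[16] R. Cleve, D. Gottesman, and H.-K. Lo, How to share a quantum secret, Phys. Rev. Lett. **83**, 648 (1999).

[17] J. Eisert, K. Jacobs, P. Papadopoulos, and M. B. Plenio, Optimal local implementation of nonlocal quantum gates, Phys. Rev. A **62**, 052317 (2000).

[18] D. Gottesman and I. L. Chuang, Demonstrating the viability of universal quantum computation using teleportation and single-qubit operations, Nature **402**, 390 (1999).

[19] A. Yu. Kitaev, A. H. Shen, and M. N. Vyalyi, *Classical and Quantum Computation* (AMS, 2002).

[20] R. S. Boyer and J S. Moore, MJRTY: a fast majority vote algorithm, in *Automated Reasoning: Essays in Honor of Woody Bledsoe* (Kluwer, 1991).

[21] E. Knill and R. Laflamme, Theory of quantum error-correcting codes, Phys. Rev. A **55**, 900 (1997).
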